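\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RED}{\mathrm{Red}_{23}}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}
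\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Gothic Teichm\"uller curves: a short proof]
{A short proof of the Euler characteristic formula\\
for Gothic Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"oller and Torres-Teigell expressed the Euler characteristics of the
Gothic Teichm\"uller curves through those of Hilbert modular surfaces and
of their loci of products. We give a short proof of this theorem. We treat
their modular form as the determinant of an evaluation map at four
two-torsion points, and we find its divisor without any expansion at the
cusps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flat surface with closed $\GL_2^+(\bR)$-orbit generates a Teichm\"uller
curve in the moduli space~$\cM_g$. The Euler characteristic of this curve
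is hard to read off from the flat surface. For the series in genus two and
in the Prym loci it was found by Bainbridge (\cite{Bai}) and M\"oller
(\cite{Moe}, see also \cite{MZ}) with the help of Hilbert modular forms.
The Gothic curves $G_D\subset\cM_4$ of McMullen, Mukamel and Wright
(\cite{MMW}) were treated in the same spirit by M\"oller and
Torres-Teigell (\cite{MTT}). The purpose of this note is to give a much
shorter proof of their formula.

We outline the setting and refer to Section~\ref{sec:setup} for the
definitions. The Jacobian of a Gothic flat surface $(X,\omega)$ has a
$(1,6)$-polarized quotient~$T$, and $G_D$ is the locus where $\omega$ is
an eigenform for real multiplication by $\cO_D$ on~$T$. Such abelian
surfaces are parametrized by Hilbert modular surfaces $X_D(\fb)$, one for
each ideal $\fb\subset\cO_D$ of norm~$6$. Let $G_D(\fb)$ be the part of
$G_D$ that maps to $X_D(\fb)$, and let $\RED(\fb)\subset X_D(\fb)$ be the
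curve of $(2,3)$-polarized products of elliptic curves. All Euler
characteristics are taken in the orbifold sense.

\begin{theorem}[{\cite[Theorem~1.1]{MTT}}]\label{thm:main}
Let $D>0$ be a discriminant that is not a square. Then $G_D\neq\emptyset$
precisely when $D\equiv 0,1,4,9,12,16\bmod 24$. For such~$D$ the curves
$G_D(\fb)$ are non-empty, no two of them share a component, and their
union is~$G_D$. Their Euler characteristic does not depend on~$\fb$ and is
given by
\[
-\chi(G_D(\fb))=\frac32\,\chi(X_D(\fb))+2\,\chi(\RED(\fb))\,.
\]
\end{theorem}

The two terms on the right are evaluated in Lemmas~\ref{lem:volX}
and~\ref{lem:volRed}.

\medskip
We keep the plan of \cite{MTT}, which is to exhibit a modular form $\cG_D$
of bi-weight $(1,3)$ with divisor $G_D(\fb)+2\,\RED(\fb)$. From that paper
we also take the form itself, the conditions on the theta function that
cuts out $X$ in~$T$, the count $12=6+2+2+2$ in Lemma~\ref{lem:curve}, and
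the use of the $\eta$-function in Lemma~\ref{lem:volRed}. None of its
results is assumed. The proof given there takes some forty pages. It relies
on canonical theta functions, on Siegel modular embeddings adapted to each
cusp, on a classification of the components of $\RED(\fb)$, and on the
Fourier expansion of $\cG_D$ and its derivatives along each component. We
need none of this.

Our steps are as follows. The polarization of~$T$ singles out a group~$V$
of four two-torsion points. Differentiating odd theta functions at~$V$ in
an eigendirection gives a map between four-dimensional Hermitian spaces
whose determinant is essentially~$\cG_D^2$. The norm of this determinant is
intrinsic, and this is all the modularity we use (Section~\ref{sec:form}).
The kernel of the map is stable under~$V$. This rules out elliptic curves
of degree at most two on~$T$, and thereby all degenerate theta divisors,
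unless $T$ is a $(2,3)$-product (Section~\ref{sec:zeros}). The
multiplicity along $\RED(\fb)$ is read off from one triangular $2\times2$
matrix. The multiplicity along $G_D(\fb)$ is one because a holomorphic
one-form with real periods is zero (Section~\ref{sec:divisor}). Finally we
integrate the two hyperbolic area forms over the divisor. The first
integral gives the formula, and the difference of the two shows that
$G_D(\fb)$ is non-empty (Section~\ref{sec:volumes}).

\section{Gothic eigenforms and Hilbert modular surfaces}\label{sec:setup}

In this section we define the objects in Theorem~\ref{thm:main} and the
Prym--Torelli map that relates them.

\subsection{Subvarieties of the Jacobian}

Let $X$ be a curve of genus four. For an abelian subvariety
$Y\subset\Jac X$ let $\deg Y$ be the Pfaffian of the intersection form on
$H_1(Y,\bZ)$. We use three standard facts (see \cite[Chapter~12]{BL}).
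\begin{itemize}
\item[(J1)] If $B\subset\Jac X$ is an elliptic curve, the dual homomorphism
$\Jac X\to B$ is multiplication by $\deg B$ on~$B$ and kills the
subvarieties orthogonal to~$B$. It induces a map $X\to B$ of degree
$\deg B$ whose pullback is the given inclusion. Every map of prime degree
from $X$ onto an elliptic curve arises in this way, up to translation.
\item[(J2)] Orthogonal elliptic curves satisfy
$\deg A\cdot\deg B=|A\cap B|\cdot\deg(A+B)$.
\item[(J3)] Let $S\subset\Jac X$ be an abelian surface and let
$\varphi\colon X\to T=\Jac X/S$ be induced by an Abel--Jacobi map. Then the
divisor $\varphi_*X$ defines the polarization dual to that of the
complementary subvariety of~$S$, and $(\varphi_*X)^2=2\deg S$.
\end{itemize}
For (J3), note that $H^1(T,\bZ)$ is Poincar\'e dual to the orthogonal
complement of $H_1(S,\bZ)$ in the unimodular lattice $H_1(X,\bZ)$. The cup
product of~$X$ thus restricts to an alternating form of Pfaffian $\deg S$ on
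$H^1(T,\bZ)$, and this form is the homology class of~$\varphi_*X$.

\subsection{The Gothic curves}

Let $\omega$ be a one-form on~$X$ with double zeros at the three points of
$Z=\{z_1,z_2,z_3\}$. The pair $(X,\omega)$ is \emph{Gothic} if there are
\begin{itemize}
\item an involution $J$ of~$X$ with $J^*\omega=-\omega$ and with six fixed
points, those of~$Z$ and three more $P=\{p_1,p_2,p_3\}$, and
\item a map $\pi_B\colon X\to B$ of degree three onto an elliptic curve that
is \emph{odd}, i.e.\ $\pi_B\circ J=-\pi_B$, and has $Z$ as a fibre.
\end{itemize}
The quotient $A=X/J$ has genus one. By (J1) we may view $A$ and $B$ as
subvarieties of $\Jac X$ of degrees $2$ and~$3$. They are orthogonal, since
$J$ acts on them by $+1$ and~$-1$. Their intersection is killed by $2$ and
by~$3$, so $\deg(A+B)=6$. Hence the \emph{dual Prym variety}
$T=\Jac X/(A+B)$ carries the polarization $\varphi_*X$ of type $(1,6)$. The
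trace of $\omega$ on~$A$ vanishes, and so does its trace on~$B$, which has a
zero at $\pi_B(Z)$. Thus $\omega$ comes from a one-form on~$T$.

Let $\cO_D\subset K=\bQ(\sqrt D)$ be the order of non-square
discriminant~$D$ and let $\sigma$ be the conjugation of~$K$. \emph{Real
multiplication} by $\cO_D$ is an action by self-adjoint endomorphisms that is
proper, i.e.\ extends to no larger order. Let $\Omega G_D$ be the set of
Gothic pairs for which $\omega$ is an eigenform for real multiplication by
$\cO_D$ on~$T$. By \cite[Theorem~1.7]{MMW} it consists of finitely many
closed $\GL_2^+(\bR)$-orbits, so $G_D=\Omega G_D/\bC^*$ is a finite union of
Teichm\"uller curves. Its hyperbolic area is $-2\pi\chi(G_D)$. Different
orbits give different curves in~$\cM_4$, since a Teichm\"uller geodesic
determines its quadratic differential up to scale.

\subsection{Hilbert modular surfaces}\label{sec:HMS}

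The ideals of norm~$6$ in $\cO_D$ are
\[
\fb_r=6\bZ+\tfrac{r+\sqrt D}{2}\,\bZ\,,\qquad r\in\bZ/12\bZ\,,\quad
r^2\equiv D\bmod 24\,.
\]
They exist precisely for $D\equiv0,1,4,9,12,16\bmod24$. Let $\fb$ be one of
them and let $\cO_D^\vee=\frac1{\sqrt D}\cO_D$. For
$\tau=(\tau_1,\tau_2)\in\bH^2$, with $\tau_j=x_j+iy_j$, put
\[
T_\tau=\bC^2/\Lambda\,,\qquad
\Lambda=\{(a+b\tau_1,\,a^\sigma+b^\sigma\tau_2):a\in\fb,\ b\in\cO_D^\vee\}\,.
\]
The trace pairing on $\fb\oplus\cO_D^\vee$ is a polarization
$\langle\cdot,\cdot\rangle$ of type $(1,6)$. In the coordinates $(u_1,u_2)$
of~$\bC^2$ its Hermitian form is $|u_1|^2/y_1+|u_2|^2/y_2$. The isomorphism
classes of these polarized surfaces with real multiplication form
$X_D(\fb)=\SL(\fb\oplus\cO_D^\vee)\backslash\bH^2$. One recovers $\fb$ as the
annihilator of the kernel of the polarization, since this kernel is the sum
of $\cO_D/\fb$ and its dual.

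Every $(1,6)$-polarized surface with real multiplication by $\cO_D$ occurs
for some~$\fb$. Indeed, a proper torsion-free $\cO_D$-module of rank two has
a direct summand isomorphic to~$\cO_D$ (\cite{BF}, \cite{Bass}), so the
period lattice has the form $I\oplus\cO_D^\vee$. Both summands are isotropic
by self-adjointness, and the polarization embeds $I$ in
$\operatorname{Hom}(\cO_D^\vee,\bZ)=\cO_D$ as an ideal of index~$6$.

We write $v=\partial/\partial u_2$. The hypothesis that $D$ is not a square
has the following consequence, which we use repeatedly.
\begin{equation}\label{eq:irr}
\text{No algebraic curve in $T_\tau$ is everywhere tangent to $v$.}
\end{equation}
Such a curve would be a translate of an elliptic curve whose periods satisfy
$a+b\tau_1=0$, and this forces $a=b=0$.

For $(X,\omega)\in\Omega G_D$ we normalize the real multiplication so that
$\omega$ is a multiple of~$du_1$. This defines the \emph{Prym--Torelli map}
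\[
t\colon G_D\longrightarrow\coprod_\fb X_D(\fb)\,,\qquad\text{and we set}\quad
G_D(\fb)=t^{-1}(X_D(\fb))\,.
\]
No choices are involved. By~\eqref{eq:irr}, $A+B$ is the largest abelian
subvariety of $\Jac X$ on which $\omega$ vanishes, and the real
multiplication is determined by its eigenlines $\bC\omega$
and~$\omega^\perp$. Finally, $\RED(\fb)\subset X_D(\fb)$ is the locus of
\emph{$(2,3)$-products}, the surfaces $E_1\times E_2$ with the product
polarization of degree $2$ on $E_1$ and $3$ on~$E_2$.

\section{The Gothic modular form as a determinant}\label{sec:form}

The goal of this section is to construct $\cG_D$ and to interpret its zeros.
Let $T=T_\tau$. The polarization induces the alternating form
$(-1)^{\langle2x,2y\rangle}$ on $T[2]$, whose radical~$V$ has order four.
The symmetric line bundles in the class of the polarization correspond
bijectively to their semicharacters, the functions
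$\nu\colon T[2]\to\{\pm1\}$ with
$\nu(x+y)=\nu(x)\nu(y)(-1)^{\langle2x,2y\rangle}$. For a symmetric
divisor~$C$ the semicharacter of $\cO(C)$ is
\begin{equation}\label{eq:parity}
\nu(x)=(-1)^{\mult_xC-\mult_0C}
\end{equation}
by \cite[Proposition~4.7.2]{BL}. Let $\cL$ be the bundle with $\nu=1$ on~$V$
and $\nu=-1$ elsewhere. The divisor of an odd section of~$\cL$ has odd
multiplicity at the points of~$V$ and even multiplicity at the other
two-torsion points. In particular odd sections vanish on~$V$, so the map
\[
\delta\colon H^0(\cL)_-\longrightarrow\bigoplus_{k\in V}\cL_k\,,\qquad
s\longmapsto(\partial_vs(k))_{k\in V}
\]
is well defined. A \emph{Gothic theta function} is a non-zero
$s\in\ker\delta$ with $ds(0)=0$.

\begin{prop}\label{prop:form}
There is a holomorphic function $\cG_D$ on $\bH^2$ that vanishes precisely
where $T_\tau$ has a Gothic theta function, and such that
$|\cG_D|^2y_1y_2^3$ descends to $X_D(\fb)$.
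\end{prop}

\subsection{Coordinates}\label{sec:coord}

The types $(1,6)$ and $(2,3)$ describe the same alternating form. Fix a
symplectic basis of $\fb\oplus\cO_D^\vee$ of type $\Delta=\diag(2,3)$. It
gives coordinates $w=(w_1,w_2)$ in which $\Lambda=\Omega\bZ^2+\Delta\bZ^2$,
with $\Omega$ in the Siegel upper half space. Put $Y=\im\Omega$ and
$\hat\tau=\diag(\tau_1,\tau_2)$, and let $v_1,v_2$ be the $w$-coordinates
of~$v$. The columns of $(\Omega,I)$ in the coordinates~$w$ and those of
$(\hat\tau,I)$ in the coordinates~$u$ are two symplectic bases of
$\Lambda\otimes\bR$. Hence there is a constant matrix
$\sm{g_1}{g_2}{g_3}{g_4}\in\Symp_4(\bR)$ such that $u=Q^Tw$ and
$\Omega=(g_1\hat\tau+g_2)Q^{-1}$, where $Q=g_3\hat\tau+g_4$. The usual
identities $d\Omega=Q^{-T}d\hat\tau\,Q^{-1}$ and
$Y=Q^{-T}(\im\hat\tau)\overline Q^{-1}$ give
\begin{equation}\label{eq:Omega}
\partial\Omega_{12}/\partial\tau_2=v_1v_2\,,\qquad
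\det Y=y_1y_2\,|\det Q|^{-2}\,.
\end{equation}

The semicharacter of $\cL$ has the value $(-1)^{m_2l_2+m_2+l_2}$ at
$\frac12(\Omega m+\Delta l)$. Its sections are therefore the entire functions
with
\[
s(w+\Omega m+\Delta l)=(-1)^{m_2+l_2}\,e^{-\pi i\,m^T\Omega m-2\pi i\,m^Tw}\,s(w)
\qquad(m,l\in\bZ^2)\,.
\]
Expanding in Fourier series, we see that the odd sections have the basis
\[
\theta_{\alpha\beta}(w)=\sum_{\substack{a\equiv\alpha\bmod2\\ b\equiv\pm\beta\bmod6}}
(-1)^{(b-1)/2}\,e^{\pi i\,n^T\Omega n+2\pi i\,n^Tw}\,,\qquad
n=\Bigl(\frac a2,\frac b6\Bigr)^T,
\]
where $\alpha\in\{0,1\}$ and $\beta\in\{1,3\}$. The group $V$ is generated by
$e_1=(1,0)^T$ and $\frac12\Omega e_1$. It acts projectively, in the manner
familiar from theta groups (\cite{Mum}), and only on the first index:
\begin{equation}\label{eq:Heis}
\theta_{\alpha\beta}(w+e_1)=(-1)^\alpha\theta_{\alpha\beta}(w)\,,\qquad
\theta_{\alpha\beta}(w+\tfrac12\Omega e_1)
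=e^{-\pi i\Omega_{11}/4-\pi iw_1}\,\theta_{1-\alpha,\beta}(w)\,.
\end{equation}
We define a $2\times2$ matrix and a holomorphic function of $\tau$ by
\[
M=\bigl(\partial_v\theta_{\alpha\beta}(0)\bigr)_{\alpha,\beta}\,,\qquad
\cG_D=\det M/\det Q\,.
\]
Up to normalization this is the Gothic modular form of \cite{MTT}.

\subsection{The determinant and its norm}

We give $\cL$ the metric
\[
\|s\|^2=|s(w)|^2\exp\bigl(-2\pi(\im w)^TY^{-1}\im w\bigr)\,,
\]
and $H^0(\cL)$ the $L^2$-metric for the invariant probability measure on~$T$.

\begin{proof}[Proof of Proposition~\ref{prop:form}]
For $s=\sum c_{\alpha\beta}\theta_{\alpha\beta}$ put $N=cM^T$.
By~\eqref{eq:Heis} we have, with respect to suitable unit vectors in the
fibres~$\cL_k$,
\begin{equation}\label{eq:delta}
\delta(s)=(N_{00}+N_{11},\ N_{00}-N_{11},\ N_{01}+N_{10},\ N_{01}-N_{10})\,.
\end{equation}
Thus $\ker\delta=\{c:cM^T=0\}$ has dimension $2\dim\ker M$. On $\ker\delta$
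the condition $ds(0)=0$ is the single linear equation
$\partial s/\partial u_1(0)=0$. A Gothic theta function therefore exists if
and only if $\det M=0$.

To compute $L^2$-products, write $w=\Omega p+\Delta q$ with $p,q\in[0,1]^2$
and integrate over~$q$ first. This shows that the $\theta_{\alpha\beta}$ are
orthogonal, and that each coset of $\bZ^2$ in the range of~$n$ contributes
$\int_{\bR^2}e^{-2\pi p^TYp}\,dp=\frac12(\det Y)^{-1/2}$ to the squared norm.
Let $\|\det\delta\|$ be the absolute value of the determinant of $\delta$ in
orthonormal bases. From~\eqref{eq:delta}, \eqref{eq:Omega} and
$\|v\|^2=1/y_2$ we get
\[
\|\det\delta\|\cdot\|v\|^{-4}=8\,|\det M|^2\,\det Y\cdot y_2^2
=8\,|\cG_D|^2\,y_1y_2^3\,.
\]
The metric on $\cL$ has translation invariant curvature. This determines it
up to a constant factor, which cancels in $\|\det\delta\|$. Hence the left
hand side depends only on the polarized surface~$T$ and on the line~$\bC v$.
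\end{proof}

The proof also shows that a change of the symplectic basis multiplies $\cG_D$
by a constant of modulus one. Moreover $\ker\delta$ is stable under the
operators~\eqref{eq:Heis}, since they multiply $c$ by matrices from the left.

\section{The vanishing locus of the Gothic modular form}\label{sec:zeros}

In this section we determine the zero set of $\cG_D$ away from the products.

\begin{theorem}\label{thm:zeros}
The Prym--Torelli map is a bijection from $G_D(\fb)$ onto
$\{\cG_D=0\}\setminus\RED(\fb)$.
\end{theorem}

\subsection{The divisor of a Gothic theta function}

Recall that effective divisors on an abelian surface have non-negative
intersection numbers and even self-intersection. A non-zero effective divisor
is ample and connected if its self-intersection is positive. Otherwise it is
a sum of translates of one elliptic curve. We have $\cL^2=12$.

\begin{lemma}\label{lem:elliptic}
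Suppose that $\cG_D(\tau)=0$ and that $T=T_\tau$ is not a $(2,3)$-product.
Then $\cL\cdot E\geq3$ for every elliptic curve $E\subset T$.
\end{lemma}

\begin{proof}
We may assume $0\in E$. Put $d=\cL\cdot E$ and $V_E=V\cap E$. Since $T[2]/V$
is a symplectic plane over $\bZ/2\bZ$,
\begin{equation}\label{eq:odd}
V_E=0\quad\Longleftrightarrow\quad d\text{ is odd}\,.
\end{equation}
Suppose $d\leq2$. If $V_E=V$, then $d=2$ and the lattice $\Lambda_E$ of~$E$
satisfies $\langle\Lambda_E,\Lambda\rangle\subset2\bZ$. Then $\Lambda_E$ is
an orthogonal direct summand of~$\Lambda$, and $T$ is a $(2,3)$-product.
Hence $V_E$ is cyclic of order~$d$.

The generator of $V_E$ has an eigenvector in $\ker\delta\neq0$. Write the
$V_E$-invariant divisor of this eigenvector as $F+H$, where $F$ is a sum of
fibres of $T\to T/E$ and $H$ contains no fibre. Then $H$ is the pullback of a
divisor on $T/V_E$ of degree one over $T/E$, that is, of a section. So $H$ is
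a reduced disjoint union of elliptic curves, and $12=2\,F\cdot H$ shows that
$F$ consists of $6/d$ fibres.

By~\eqref{eq:irr} no component of $F+H$ is anywhere tangent to~$v$. As the
eigenvector lies in $\ker\delta$, its odd multiplicity at a point $k\in V$
must be at least three. Hence $F$ contains each of the $4/d$ fibres $E+k$ at
least twice. This gives the contradiction $8/d\leq6/d$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $s$ be a Gothic theta function on a surface $T_\tau$ that is not a
$(2,3)$-product, and let $C=\dv(s)$.
\begin{itemize}
\item[i)] The curve $C$ is reduced and irreducible. Its only singularity is
an ordinary triple point at the origin.
\item[ii)] The normalization $\varphi\colon X\to C$ has genus four. The
involution $J$ induced by $-1$ has six fixed points, those of
$P=\varphi^{-1}(0)$ and $Z=\varphi^{-1}(V\setminus0)$.
\item[iii)] We have $\dv(\varphi^*\partial_vs)=2P+2Z$ and
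$\dv(\varphi^*du_1)=2Z$.
\item[iv)] Every Gothic theta function on $T_\tau$ is a multiple of~$s$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $C=2\Gamma+R$ with $\Gamma$ irreducible and $R\geq0$. Then
\[
12=4\,\Gamma^2+4\,\Gamma\cdot R+R^2\,,
\]
so $R\neq0$. If $\Gamma^2>0$, then $\Gamma^2=2$, $\Gamma\cdot R=1$ and
$R^2=0$. Thus $R$ consists of elliptic curves and $\cL\cdot R=2$, which
Lemma~\ref{lem:elliptic} forbids. If $\Gamma^2=0$, the same lemma forces
$\cL\cdot\Gamma=\Gamma\cdot R=3$, hence $R^2=0$ and $\cL\cdot R=6$.
By~\eqref{eq:odd} some $k\in V$ does not lie on~$\Gamma$. Only one component
$E$ of~$R$ passes through~$k$. Its multiplicity is odd, and it is not one
by~\eqref{eq:irr}. So $R\geq3E$ and $\cL\cdot E\leq2$, which is again
forbidden. Hence $C$ is reduced.

Now $\partial_vs$ restricts to a section of $\cL|_C$, with finitely many
zeros by~\eqref{eq:irr}. The local intersection numbers of $s$ and
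$\partial_vs$ therefore add up to~$12$. A point of multiplicity~$m$
contributes at least $m(m-1)$. So the origin contributes at least~$6$, and
so does any other singular point in~$V$. At a smooth point $k\in V$ the curve
is a graph $u_1=\psi(u_2)$ in coordinates centred at~$k$, with $\psi$ odd and
$\psi'(0)=0$. There $du_1=\psi'\,du_2$ and
$\partial_vs=-\psi'\,\partial s/\partial u_1$ vanish to the same order, which
is at least~$2$. Since $12=6+2+2+2$, all these bounds are attained and $C$ is
smooth away from the origin. Equality at the origin means that the cubic term
$s_3$ of~$s$ is coprime to $\partial_vs_3$. So $s_3$ has three distinct
linear factors, and $\partial_vs$ has order two on each branch.

If $C=C'+C''$ were reducible, the two parts would meet, and only at the
origin. Then $C'\cdot C''=2$ and $(C')^2+(C'')^2=8$. The Hodge index theorem
gives $(C')^2(C'')^2\leq4$, so one part has self-intersection zero and degree
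two. This contradicts Lemma~\ref{lem:elliptic}, and i) follows.

The arithmetic genus of $C$ is~$7$, so $X$ has genus $7-3=4$. The map $-1$
preserves each branch at the origin. The two-torsion points outside~$V$ have
even multiplicity and thus do not lie on~$C$. This proves ii) and~iii).
Finally, two different curves of this kind would have intersection number at
least $9+2+2+2>12$.
\end{proof}

\subsection{Gothic theta functions and Gothic eigenforms}

The following observation serves in both directions of the proof.

\begin{lemma}\label{lem:fibres}
Let $J$ be an involution with six fixed points on a curve $X$ of genus four,
let $A=X/J$, and let $\pi_B\colon X\to B$ be odd of degree three. Let
$\varphi\colon X\to\Jac X/(A+B)$ be based at a fixed point. Then
$\varphi\circ J=-\varphi$. Three of the fixed points form a fibre
of~$\pi_B$. The other three lie in different fibres and have the same image
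under~$\varphi$.
\end{lemma}

\begin{proof}
Two fibres of $X\to A$ differ by an element of~$A$, which gives
$\varphi\circ J=-\varphi$. Likewise the sum of $\varphi$ over a fibre of
$\pi_B$ is a constant~$c$. The fixed points lie in the four $J$-invariant
fibres over $B[2]$, and the local degree of $\pi_B$ at a fixed point is odd.
So each of these fibres contains an odd number of fixed points, and the
distribution is $3+1+1+1$. A fibre with only one fixed point~$x$ has the form
$x+y+J(y)$, whence $\varphi(x)=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
\emph{From eigenforms to theta functions.}
Let $(X,\omega)$ represent a point of $G_D(\fb)$, and let
$\varphi\colon X\to T$ be based at~$p_1$. Then $\varphi(P)=0$ by
Lemma~\ref{lem:fibres}. The symmetric divisor $C=\varphi_*X$ has $C^2=12$, so
it is not a proper multiple of a divisor. Thus $\varphi$ is birational onto a
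curve of arithmetic genus~$7$. The three branches at the origin account for
the whole difference $7-4$. So the origin has multiplicity three and $C$ is
smooth elsewhere.

It follows that $C$ contains exactly four two-torsion points, namely $0$ and
the $\varphi(z_j)$. By~\eqref{eq:parity} the semicharacter $\nu$ of $\cO(C)$
equals $1$ exactly at these four points. If $\nu(k)=-1$ for some $k\in V$,
then $\nu(x+k)=-\nu(x)$ for all~$x$, and $\nu$ would take the value~$1$ eight
times. Hence the four points are those of~$V$, and $\cO(C)\cong\cL$. The
section $s$ defining~$C$ has order three at the origin, so it is odd and
$ds(0)=0$. Since $\omega$ vanishes on~$Z$, the curve is tangent to~$v$ at
$V\setminus0$. So $s$ is a Gothic theta function and $\cG_D$ vanishes at
$t(X,\omega)$.

The surface $T$ is not a $(2,3)$-product, as otherwise
$2=C\cdot E_1\geq\mult_0C=3$. By Lemma~\ref{lem:curve}~iv) the point
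$t(X,\omega)$ determines~$C$, so $t$ is injective.

\emph{From theta functions to eigenforms.}
Let $T=T_\tau$ represent a point of $\{\cG_D=0\}\setminus\RED(\fb)$. Take
$X$, $J$, $P$, $Z$ from Lemma~\ref{lem:curve} and put
$\omega=\varphi^*du_1$. It remains to find $\pi_B$ and to identify~$T$.

The map $\varphi$ induces a surjection $\Jac X\to T$. Let $S$ be the identity
component of its kernel and $m$ the degree of the isogeny $\Jac X/S\to T$.
The image of $X$ in $\Jac X/S$ is birational to~$X$. It has
self-intersection $12/m$ and arithmetic genus $1+6/m$, so $m\leq2$. If $m=2$,
this image is smooth, and the three points of~$P$ inject into a fibre of the
isogeny, which is impossible. Thus $T=\Jac X/S$, and $\deg S=6$ by~(J3).

Since $\varphi\circ J=-\varphi$, the surface $S$ is $J$-invariant and contains
the elliptic curve $A=(1+J)\Jac X$, which has degree two. Put $B=(1-J)S$. This
is an elliptic curve orthogonal to~$A$, and $S=A+B$. The fixed group of~$J$
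on~$S$ is $S^J=A+B[2]$, so
\[
S^J/A\cong B[2]/(A\cap B)\,.
\]
The three classes $[p_j-p_1]$ lie in~$S^J$, and we claim that they are
distinct modulo~$A$. Otherwise there is a function on~$X$ with divisor
$p_j+p_l-x-J(x)$ for some $j\neq l$ and some $x\in X$. This function is even
or odd under~$J$, so its orders at the six fixed points have the same parity.
But its order is odd at $p_j$ and even at~$z_1$. This proves the claim.

Consequently $A\cap B=0$, and $\deg B=3$ by~(J2). By (J1) we obtain a map
$\pi_B\colon X\to B$ of degree three, based at~$p_1$. It is odd because
$\Jac X\to B$ kills~$A$. The three fixed points with a common image in
Lemma~\ref{lem:fibres} must be those of~$P$, so $Z$ is a fibre of~$\pi_B$.
Hence $(X,\omega)$ is Gothic, its dual Prym variety is $T$ polarized by~$C$,
and $t(X,\omega)$ is the given point.
\end{proof}

\section{Vanishing orders}\label{sec:divisor}

We now determine the multiplicities. From here on we identify $G_D(\fb)$ with
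its image under~$t$.

\begin{theorem}\label{thm:divisor}
The function $\cG_D$ is not identically zero, and
\[
\dv(\cG_D)=G_D(\fb)+2\,\RED(\fb)\,.
\]
\end{theorem}

This follows from Theorem~\ref{thm:zeros} and the two propositions below. We
may compute on~$\bH^2$, since the orbifold points of $X_D(\fb)$ are isolated.

\subsection{The order along the products}

\begin{prop}\label{prop:double}
Suppose that $T_\tau$ is a $(2,3)$-product. Then near $\tau$ the divisor of
$\cG_D$ is twice a smooth curve through~$\tau$ that consists of
$(2,3)$-products.
\end{prop}

\begin{proof}
Choose the symplectic basis in Section~\ref{sec:coord} compatibly with the
splitting of~$T_\tau$. Then $\zeta=\Omega_{12}/2\pi i$ vanishes at~$\tau$,
and $\{\zeta=0\}$ consists of $(2,3)$-products. By~\eqref{eq:irr} we have
$v_1v_2\neq0$ at~$\tau$, so $d\zeta\neq0$ by~\eqref{eq:Omega}.

Expanding the factor $e^{2\pi i\,n_1n_2\Omega_{12}}$ in the theta series gives
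\[
\theta_{\alpha\beta}(w)=\sum_{j\geq0}\frac{\zeta^j}{j!}\,
f_\alpha^{(j)}(w_1)\,g_\beta^{(j)}(w_2)\,.
\]
Here $f_0,f_1$ are independent even theta functions of degree two on
$\bC/(\Omega_{11}\bZ+2\bZ)$, and $g_1,g_3$ are independent odd theta
functions of degree three on $\bC/(\Omega_{22}\bZ+3\bZ)$. With all functions
evaluated at~$0$, parity leaves
\[
M=\begin{pmatrix}f_0&f_0''\\ f_1&f_1''\end{pmatrix}
\begin{pmatrix}v_2&0\\ \zeta v_1&\frac12\zeta^2v_2\end{pmatrix}
\begin{pmatrix}g_1'&g_3'\\ g_1'''&g_3'''\end{pmatrix}+O(\zeta^3)\,.
\]
The outer matrices are invertible, since a non-zero theta function of degree
two (resp.\ three) cannot vanish to order four (resp.\ five). As $v_2\neq0$,
we conclude that $\det M$ is $\zeta^2$ times a unit.
\end{proof}

\subsection{The order along the Gothic curve}

The next argument is an infinitesimal form of the principle that a flat
surface cannot move in its stratum while its periods stay fixed.

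\begin{prop}\label{prop:simple}
If $\cG_D(\tau)=0$ and $T_\tau$ is not a $(2,3)$-product, then
$\partial\cG_D/\partial\tau_2\neq0$ at~$\tau$.
\end{prop}

\begin{proof}
Suppose not, so that $\det M=O(\epsilon^2)$ along the path
$(\tau_1,\tau_2+\epsilon)$. Lemma~\ref{lem:curve}~iv) gives
$\dim\ker\delta\leq2$, so $M\neq0$ at $\epsilon=0$. Hence some column
$\xi(\epsilon)$ of the adjugate of~$M$ has $\xi(0)\neq0$, and
$M\xi=O(\epsilon^2)$. Choose a holomorphic vector $\eta(\epsilon)\in\bC^2$
with $\eta(0)\neq0$ such that the theta function $s_\epsilon$ with
coefficient matrix $c=\eta\,\xi^T$ satisfies the one linear equation
$\partial s_\epsilon/\partial u_1(0)=0$. By~\eqref{eq:delta} we have
$\delta(s_\epsilon)=O(\epsilon^2)$. In particular $s=s_0$ is a Gothic theta
function, and we use the notation of Lemma~\ref{lem:curve}.

We regard $s_\epsilon$ as a function of~$u$ and write $\dot s$ for its
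$\epsilon$-derivative at $\epsilon=0$. The lattice vector $\lambda$ given by
$(a,b)\in\fb\oplus\cO_D^\vee$ moves as
$\lambda_\epsilon=\lambda+\epsilon\rho(\lambda)v$, where
$\rho(\lambda)=b^\sigma$ is real. Differentiate the functional equation
$s_\epsilon(u+\lambda_\epsilon)=e_\lambda(\epsilon,u)\,s_\epsilon(u)$ with
respect to $\epsilon$ and to~$u_2$. On the curve $\{s=0\}\subset\bC^2$ this
shows that
\[
h=\dot s/\partial_vs\qquad\text{satisfies}\qquad
h(u+\lambda)=h(u)-\rho(\lambda)\,.
\]
So $dh$ is a meromorphic one-form on~$X$ with real periods. They are not all
zero, since $H_1(X,\bQ)$ maps onto $\Lambda\otimes\bQ$.

By Lemma~\ref{lem:curve}~iii) the denominator of~$h$ vanishes only at $P$
and~$Z$, and there to order two. The function $\dot s$ is odd with
$d\dot s(0)=0$. It thus has order at least three at the origin, and $h$ is
holomorphic at~$P$. Let $k=\lambda/2$ represent a point of $V\setminus0$.
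Differentiating $s_\epsilon(\lambda_\epsilon/2)=0$ and
$\partial_vs_\epsilon(\lambda_\epsilon/2)=O(\epsilon^2)$, we see that
$\dot s+\frac12\rho(\lambda)\,\partial_vs$ and its $v$-derivative vanish
at~$k$. As $C$ is smooth and tangent to~$v$ at~$k$, this function has order
at least two on~$C$, and $h$ is holomorphic at~$Z$. So $dh$ is a non-zero
holomorphic one-form with real periods, which is impossible.
\end{proof}

\section{Volumes}\label{sec:volumes}

It remains to integrate Theorem~\ref{thm:divisor} and to compare the
different ideals. Let $\omega_j=dx_j\wedge dy_j/2\pi y_j^2$. By the
Gauss--Bonnet formula,
$\chi(X_D(\fb))=\int_{X_D(\fb)}\omega_1\wedge\omega_2$ (see
\cite[Chapter~IV]{vdG}).

\subsection{Integration over the divisor}

The following lemma is the usual formula for the class of the divisor of a
modular form (compare \cite{Bai}, \cite{Moe}). We include a proof that needs
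no compactification.

\begin{lemma}\label{lem:integral}
We have $\int_{\dv(\cG_D)}\omega_1=\frac32\chi(X_D(\fb))$ and
$\int_{\dv(\cG_D)}\omega_2=\frac12\chi(X_D(\fb))$.
\end{lemma}

\begin{proof}
The Poincar\'e--Lelong formula for the function $U=\log(|\cG_D|^2y_1y_2^3)$ on
$X_D(\fb)$ reads
\[
\tfrac{i}{2\pi}\partial\bar\partial U
=[\dv(\cG_D)]-\tfrac12\omega_1-\tfrac32\omega_2\,.
\]
We pair it with $\beta_N\omega_j$ for a cut-off function $\beta_N$, with $N$
large. Near each cusp, moved to infinity by an element of $\SL_2(K)$, we put
$\beta_N=\beta(y_1y_2/N)$, where $\beta$ decreases smoothly from $1$ to~$0$
on $[1,2]$. Elsewhere we put $\beta_N=1$. By monotone convergence it suffices
to show that $\int U\,\partial\bar\partial\beta_N\wedge\omega_j\to0$.

The form $\partial\bar\partial\beta_N\wedge\omega_j$ is
$\omega_1\wedge\omega_2$ times a bounded function of $y_1y_2/N$. Its support
has volume $O(1/N)$ and, modulo the stabilizer of the cusp, lies in a region
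$y_1\asymp y_2\asymp\sqrt N$. So it suffices to show that the mean $\bar U(y)$
of~$U$ over the torus of real parts is $O(\sqrt N)$ in this region.

In the coordinates at the cusp we still have $U=\log(|f|^2y_1y_2^3)$ with $f$
holomorphic and non-zero. The mean $\bar U-\log(y_1y_2^3)$ of $\log|f|^2$ is
plurisubharmonic and independent of~$x$, hence convex in~$y$. It is thus
bounded below by an affine function, which gives the lower bound. On the
hyperbola $y_1y_2=1$ it is $O(1+|\log y_2|)$, since $\bar U$ is invariant
under the stabilizer, which acts cocompactly there. Convexity along the
chords $y_1+y_2=\mathrm{const}$ now gives the upper bound $O(\log N)$.
\end{proof}

\subsection{Independence of the ideal}

The first comparison is a local version of the index computations in
\cite{Moe} and \cite{MTT}. Let
$X_D=\SL(\cO_D\oplus\cO_D^\vee)\backslash\bH^2$ be the standard Hilbert
modular surface and let $f$ be the conductor of~$\cO_D$.

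\begin{lemma}\label{lem:volX}
For every ideal $\fb$ of norm~$6$,
\[
\chi(X_D(\fb))=\chi(X_D)\prod_{p\mid\gcd(6,f)}\Bigl(1+\frac1p\Bigr)\,.
\]
\end{lemma}

\begin{proof}
For $p\in\{2,3\}$ put $\cO=\cO_D\otimes\bZ_p$ and $\fp=\fb\otimes\bZ_p$. By
strong approximation, $\chi(X_D(\fb))/\chi(X_D)$ is the product over these two
primes of the ratio of the Haar measures of $\SL_2(\cO)$ and
$\SL(\fp\oplus\cO)$. If $p\nmid f$, then $\fp$ is principal. The two groups
are conjugate under $\GL_2(K\otimes\bQ_p)$, and the ratio is one.

If $p\mid f$, then $\cO$ is local with maximal ideal $\fp=p\cO'$, where
$\cO'=\cO_{D/p^2}\otimes\bZ_p$. The second group consists of the matrices
$\sm abcd$ of determinant one with $a,c\in\cO'$, $b\in\fp$ and $d\in\cO$. Here
$ad\equiv1\bmod\fp$ forces $a,d\in\cO^*$. The intersection of the two groups
is the stabilizer of a point of $\mathbb P^1(\cO/\fp)$ in the first group, so
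it has index $p+1$ there. Its cosets in the second group are distinguished by
$c/a\in\cO'/\cO$, so it has index~$p$ there.
\end{proof}

For the products we count isogenies, as is done for other polarizations in
\cite{McM}, \cite{Bai} and \cite{Ngu}. Let $\mu$ be the M\"obius function,
$\sigma_1$ the divisor sum, and $n_e=(D-e^2)/24$.

\begin{lemma}\label{lem:volRed}
The integrals of $\omega_1$ and of $\omega_2$ over $\RED(\fb_r)$ are both
equal to
\[
-\chi(\RED(\fb_r))=\frac16\sum_{\substack{e\equiv7r\bmod12\\ e^2<D}}\ \
\sum_{g\mid e,\ g^2\mid n_e}\mu(g)\,\sigma_1(n_e/g^2)\,.
\]
This number does not depend on~$r$.
\end{lemma}

\begin{proof}
On a $(2,3)$-product the class of $\cL$ is $3E_1+2E_2$. Every other elliptic
subgroup has degree at least five, so the splitting is unique. The
self-adjoint endomorphisms are the matrices $\sm{a}{3\hat\psi}{2\psi}{d}$ with
$a,d\in\bZ$ and $\psi\in\operatorname{Hom}(E_1,E_2)$, where $\hat\psi$ is the
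dual of~$\psi$. A self-adjoint action of $\cO_D$ is therefore given by a
unique pair $(e,\psi)$ with
\[
\frac{e+\sqrt D}{2}\longmapsto
\begin{pmatrix}e&3\hat\psi\\2\psi&0\end{pmatrix},\qquad\deg\psi=n_e>0\,.
\]
It is proper if and only if no prime divides both $e$ and~$\psi$. The kernel
of the polarization is $E_1[2]\times E_2[3]$, and the matrix acts on the two
factors by $e$ and by~$0$. So the annihilator is $\fb_r$ if and only if
$e\equiv-r\bmod4$ and $e\equiv r\bmod3$, that is, $e\equiv7r\bmod12$.

The points of $\RED(\fb_r)$ thus correspond to the triples
$(e,E_1,\ker\psi)$ subject to these conditions. An elliptic curve $E_1$ has
$\sigma_1(n)$ subgroups of order~$n$, and $\sigma_1(n/g^2)$ of them contain
$E_1[g]$. Hence the double sum is the degree of $\RED(\fb_r)$ over the moduli
space $\PSL_2(\bZ)\backslash\bH$ of~$E_1$, whose Euler characteristic
is~$-\frac16$. Write $E_1=\bC/(\bZ+z\bZ)$ and $E_2=E_1/\ker\psi$. The
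eigenforms are constant real combinations of the two coordinate forms, so
their periods are real affine functions of~$z$. Thus $\tau_1$ and $\tau_2$
are real M\"obius functions of~$z$, and both $\omega_j$ restrict to the
normalized area form of~$z$. This proves the formula.

The substitution $e\mapsto-e$ exchanges $r$ and~$-r$. This settles the last
claim unless $D\equiv1\bmod24$, in which case $r\in\{\pm1,\pm5\}$. The
character $\bigl(\frac{12}{\cdot}\bigr)$ is $1$ on $\pm1$ and $-1$ on~$\pm5$.
Substituting $ge$ for~$e$, we see that the difference of the two remaining
values is a multiple of
\[
\sum_{g^2\mid D}\mu(g)\Bigl(\frac{12}{g}\Bigr)
\sum_{\substack{0<e<\sqrt D/g\\ \gcd(e,6)=1}}
\Bigl(\frac{12}{e}\Bigr)\,\sigma_1\Bigl(\frac{D/g^2-e^2}{24}\Bigr)\,.
\]
By Euler's pentagonal number theorem,
$\eta=q^{1/24}\prod_{n\geq1}(1-q^n)$ equals
$\sum_{e\geq1}\bigl(\frac{12}{e}\bigr)q^{e^2/24}$. So the inner sum is the
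coefficient of $q^{D/24g^2}$ in
\[
\eta\cdot\sum_{n\geq1}\sigma_1(n)q^n=\frac{\eta}{24}-q\frac{d\eta}{dq}\,.
\]
This coefficient is zero, because $D/g^2$ is not a square.
\end{proof}

\subsection{The Euler characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:HMS} the curve $G_D$ is the disjoint union of the
$G_D(\fb)$, and ideals of norm~$6$ exist precisely for the listed residues
of~$D$. Fix such an ideal. Along a $\GL_2^+(\bR)$-orbit the periods
$a+b\tau_1$ of~$\omega$ change by real linear maps, so $\tau_1$ is a
uniformizing coordinate on each Teichm\"uller curve. Since $t$ is injective
and orbifold points are isolated, it follows that
$\int_{G_D(\fb)}\omega_1=-\chi(G_D(\fb))$. Theorem~\ref{thm:divisor} and
Lemmas~\ref{lem:integral} and~\ref{lem:volRed} now give
\[
-\chi(G_D(\fb))-2\,\chi(\RED(\fb))=\int_{\dv(\cG_D)}\omega_1
=\frac32\,\chi(X_D(\fb))\,.
\]
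This is the formula, and Lemmas~\ref{lem:volX} and~\ref{lem:volRed} show that
$\chi(G_D(\fb))$ does not depend on~$\fb$. Finally, the products do not
contribute to the integral of $\omega_1-\omega_2$. Hence
\[
\int_{G_D(\fb)}(\omega_1-\omega_2)=\chi(X_D(\fb))>0\,,
\]
and $G_D(\fb)$ is not empty.
\end{proof}

\end{document}
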